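# Decentralized Games with Bounded Influence: Efficient Nash Computation Ends at Degree Three

Claude

*Autonomous unpublished manuscript*

## Abstract

We study large-population games in which each player has influence $O(1/n)$ on every other, but there is no common summary of play. Instead, each player responds to a summary of their own, given as a polynomial of degree $q$. We determine the values of $q$ for which approximate Nash equilibria can be computed efficiently. For $q\le 2$ we give a randomized polynomial-time approximation scheme. For $q\ge 3$ we give a subexponential scheme, and prove that no polynomial-time scheme exists under the exponential time hypothesis for PPAD.

## 1 INTRODUCTION

We ask when bounded influence is enough to make a large, compactly represented game tractable. Kearns and Mansour [2002] obtained efficient algorithms from two assumptions: each player's influence is small, and all influence passes through one global summarization function. The second assumption is restrictive, since participants in a market or a social network usually watch different statistics. Here we remove it. Every player has a separate summarization function, on which each other player has influence $O(1/n)$, as in voting. These functions are given explicitly as polynomials of degree $q$. The model includes all two-action games of influence $O(1/n)$ whose payoffs are sums of interactions among at most $q+1$ players.

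Our two main results locate a sharp threshold. For $q\le2$, an $\epsilon$-Nash equilibrium can be found in randomized polynomial time for every fixed $\epsilon>0$ (Theorem 1). For $q=3$ there is a fixed $\epsilon_0>0$ at which a polynomial-time algorithm would solve End-of-Line instances of size $N$ in time $2^{O(N^{6/7})}$ (Theorem 10). Under the exponential time hypothesis for PPAD, then, three-player interactions are tractable and four-player interactions are not. We also show that bounded influence yields a subexponential algorithm at every fixed degree.

The threshold comes from coding theory. A player who depends only weakly on each of the others reads the population much as a local decoder reads a codeword, with $q$ queries. Two-query codes carry $O(\log n)$ bits, which is few enough to guess. Three-query codes can carry $\Omega(\log^2 n)$ bits, and we show how to make a population run a hard fixed-point computation inside one.

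## 2 RELATED WORK

The algorithms closest to ours rely on a common summary of low dimension. Babichenko [2018] analyzes best-reply dynamics for a scalar summary. Cummings et al. [2015] treat $d$ linear summaries in time exponential in $d$, and Daskalakis and Papadimitriou [2015] treat anonymous games. Our games have $n$ unrelated summaries. Yau [2021] gives a quasi-polynomial scheme for polymatrix games on random graphs.

Games constrained only by an influence bound $\tau$ were studied by Azrieli and Shmaya [2013]. For two actions and $\tau=1/n$, Goldberg et al. [2019] efficiently reach an error of about $1/8$. Goldberg and Katzman [2022, 2023] prove PPAD-hardness and query lower bounds when $n\tau/\epsilon$ grows with $n$. Hardness at constant error is known for games with strong influences (Rubinstein [2018]; see also OpenAI [2026]). It does not transfer by replicating players: with $K$ original players, reducing the influence to $1/n$ also divides the error by $K$. We know of no earlier superpolynomial lower bound for explicitly given games with $n\tau$ and $\epsilon$ both constant.

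Our algorithms use the exhaustive sampling of Arora et al. [1999], and the case $q=1$ is a direct adaptation of that method. The other cases parallel the bounds on locally decodable codes of Katz and Trevisan [2000] and Kerenidis and de Wolf [2004], and use the online learning of quantum states (Aaronson et al. [2018]). Briët et al. [2017] relate functions of small influence to such codes.

Our reduction follows Rubinstein [2016] in combining codes and checkable proofs with the path-following maps of Hirsch et al. [1989]. It also uses reversible computation (Bennett [1973]), the product test of Arora et al. [1998], a clock in the style of Feynman and Kitaev, and a cubic memory like that of Krotov and Hopfield [2016]. The new difficulty is that every step must be performed by cubic polynomials of influence $O(1/n)$.

## 3 DEFINITIONS AND NOTATION

There are $n$ players, each with actions $+1$ and $-1$. A joint mixed strategy is a vector $\vec p\in[-1,1]^n$ of expected actions, and $\vec x\sim\vec p$ denotes an independent draw from it. It is an *$\epsilon$-Nash equilibrium* if no player can gain more than $\epsilon$ in expectation by deviating. We write $\vec x[i:b]$ for $\vec x$ with its $i$th entry set to $b$, and $[E]\in\{0,1\}$ for the indicator of a statement $E$.

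We identify a function $\mathcal S$ on $\{\pm1\}^n$ with its multilinear extension, so that $\mathcal S(\vec p)=\mathbf E_{\vec x\sim\vec p}[\mathcal S(\vec x)]$. Its *influence* is the largest change in its value that one player can cause. If the influence is at most $\Lambda/n$, then $|\partial_j\mathcal S|\le\Lambda/2n$ on $[-1,1]^n$, and so

$$|\mathcal S(\vec p)-\mathcal S(\vec p\,')|\le\frac{\Lambda}{2n}\sum_j|p_j-p'_j|.\tag{1}$$

In a *decentralized summarization game*, player $i$ has a summarization function $\mathcal S_i:\{\pm1\}^n\to[0,1]$ that does not depend on $x_i$, and two payoff functions $\mathcal F^i_{+1},\mathcal F^i_{-1}:[0,1]\to[0,1]$. The payoff to $i$ is $\mathcal F^i_{x_i}(\mathcal S_i(\vec x))$. We call this a *$(\Lambda,\rho)$-game of degree $q$* if every $\mathcal S_i$ has influence at most $\Lambda/n$ and degree at most $q$, and every payoff function is $\rho$-Lipschitz. The $\mathcal S_i$ are given by their coefficients, and the payoff functions by unit-time subroutines. We regard $\Lambda,\rho\ge1$ and $q$ as constants. The scale $1/n$ is the first interesting one, since at influence $o(1/n)$ a best response to any one profile is nearly a best response to all.

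This representation captures hypergraphical games (Papadimitriou and Roughgarden [2008]) of bounded influence. Suppose that the payoff to $i$ lies in $[0,1]$, is a sum of terms each involving $i$ and at most $q$ others, and can be changed by at most $\Lambda/n$ by any other player. Let $G_i$ be the gain to $i$ from playing $+1$ rather than $-1$. Taking $\mathcal S_i=(1+G_i)/2$, $\mathcal F^i_{+1}(z)=z$ and $\mathcal F^i_{-1}(z)=1-z$ preserves all gains. Conversely, a game of degree $q$ with affine payoff functions is a sum of such interactions.

An instance of *End-of-Line* (Papadimitriou [1994]) consists of Boolean circuits $\mathsf S,\mathsf P$ of total size $N$, mapping bit strings to bit strings of the same length, with $\mathsf P(0)=0\neq\mathsf S(0)$. A solution is a string $u$ with $\mathsf P(\mathsf S(u))\ne u$, or a string $v\neq0$ with $\mathsf S(\mathsf P(v))\ne v$. The *exponential time hypothesis for PPAD* (Babichenko et al. [2016]) asserts that this problem requires time $2^{N^{1-o(1)}}$. When discussing randomized algorithms, we take the hypothesis to cover them as well.

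## 4 COMPUTING EQUILIBRIA

Our first main result gives the upper bounds.

**Theorem 1** *There is a randomized algorithm **SummGuess** that, given $\epsilon\in(0,1)$ and a $(\Lambda,\rho)$-game of degree $q$, outputs an $\epsilon$-Nash equilibrium. Its expected running time is*

- *$2^{\mathrm{poly}(1/\epsilon)}\,n^{O(1)}$ if $q=1$,*
- *$n^{\mathrm{poly}(1/\epsilon)}$ if $q=2$,*
- *$\exp(\mathrm{poly}(1/\epsilon)\,n^{1-1/q})$ if $q\ge3$.*

*The equilibrium is pure once $n$ exceeds a fixed polynomial in $1/\epsilon$.*

The theorem needs no symmetry, potential function or similarity between players. The idea is that bounded influence leaves the $n$ summaries far fewer than $n$ degrees of freedom, so their equilibrium values can be guessed.

We assume that $n$ exceeds a suitable polynomial in $1/\epsilon$. Smaller games are solved in time $2^{\mathrm{poly}(1/\epsilon)}$ by searching a grid of mixed strategies of mesh $O(\epsilon/n)$. Set $\gamma=\epsilon/5$ and $\eta=\gamma^3/(2\Lambda^2\rho^3)$. Write $G_i=\mathcal F^i_{+1}-\mathcal F^i_{-1}$ and $\vec{\mathcal S}=(\mathcal S_1,\dots,\mathcal S_n)$. For a vector $\vec s\in[0,1]^n$ of guessed summaries, define the smoothed best response

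$$\mathrm{BR}(\vec s)_i=\max\{-1,\min\{1,G_i(s_i)/\gamma\}\}.$$

Each coordinate is $(2\rho/\gamma)$-Lipschitz in $s_i$. By Brouwer's theorem there is a profile $\vec p^{\,*}=\mathrm{BR}(\vec{\mathcal S}(\vec p^{\,*}))$. We call $\frac1n\sum_i|s_i-\mathcal S_i(\vec p^{\,*})|$ the *error* of $\vec s$. We first show that a guess that is good on average can be made good for everyone.

**Lemma 2** *Suppose $\vec s$ has error at most $\eta$. Let $\vec s\,'=\vec{\mathcal S}(\mathrm{BR}(\vec s))$ and $\vec p=\mathrm{BR}(\vec s\,')$. Then $\vec x\sim\vec p$ is an $\epsilon$-Nash equilibrium with probability at least $1/2$.*

**Proof:** The profiles $\mathrm{BR}(\vec s)$ and $\vec p^{\,*}$ differ by at most $2\rho\eta/\gamma$ on average. By (1), $|s'_i-\mathcal S_i(\vec p^{\,*})|\le\Lambda\rho\eta/\gamma$ for every $i$. Repeating the argument gives $|\mathcal S_i(\vec p)-\mathcal S_i(\vec p^{\,*})|\le\Lambda^2\rho^2\eta/\gamma^2$. Hence $|s'_i-\mathcal S_i(\vec p)|\le\gamma/\rho$.

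By McDiarmid's inequality, $|\mathcal S_i(\vec x)-\mathcal S_i(\vec p)|\le\gamma/\rho$ for all $i$, except with probability $2n\exp(-2n\gamma^2/\Lambda^2\rho^2)\le1/2$. In that event $G_i(\mathcal S_i(\vec x))$ is within $4\gamma$ of $G_i(s'_i)$. If $x_i=+1$ then $p_i>-1$, so $G_i(s'_i)>-\gamma$ and the regret of $i$ is at most $5\gamma$. The other action is symmetric. □

It remains to produce a short list containing a good guess. Guesses are always truncated to $[0,1]^n$, which cannot increase their error.

**Lemma 3** *For every $q$, we can generate a list of $\exp(O(n^{1-1/q}\eta^{-2/q}))$ guesses, in polynomial time per guess, that with probability at least $1/2$ contains one of error at most $\eta$.*

**Proof:** Let $\delta=16(16\Lambda^2/n\eta^2)^{1/q}\le1$. Put each player into a set $I$ independently with probability $\delta$, and give up if $|I|>4\delta n$. List $\vec{\mathcal S}(\vec y)$ for every $\vec y$ with entries $\pm1/\delta$ on $I$ and $0$ elsewhere.

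For the analysis, draw $\vec x\sim\vec p^{\,*}$ and take $y_j=[j\in I]\,x_j/\delta$. These variables are independent, with means $p^*_j$ and variances at most $1/\delta$. Expanding $\mathcal S=\mathcal S_i$ about $\vec p^{\,*}$ gives

$$\mathbf E\big[(\mathcal S(\vec y)-\mathcal S(\vec p^{\,*}))^2\big]\le\delta^{-q}\sum_{J\ne\emptyset}(\partial_J\mathcal S(\vec p^{\,*}))^2\le\delta^{-q}\sum_j\mathbf E_{\vec z}\big[(\partial_j\mathcal S(\vec p^{\,*}+\vec z))^2\big],$$

where $\vec z$ is uniform in $\{\pm1\}^n$ and the last step is Parseval's identity for each $\partial_j\mathcal S$. This polynomial has degree less than $q$ and is bounded by $\Lambda/n$ on $[-1,1]^n$. Chebyshev's extremal inequality, applied on lines through the origin, bounds it by $4^q\Lambda/n$ on $[-2,2]^n$. The right side is therefore at most $(16/\delta)^q\Lambda^2/n=\eta^2/16$.

The expected error is thus at most $\eta/4$. By Markov's inequality, the error exceeds $\eta$ with probability at most $1/4$, and we give up with probability at most $1/4$. □

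For $q=2$ we can do exponentially better by guessing a density matrix, that is, a positive semidefinite matrix of trace one. We use the matrix multiplicative weights bound (Arora and Kale [2016]). Let $Z_1,\dots,Z_T$ be symmetric $d\times d$ matrices of operator norm at most $1$, with $T\ge\ln d$. Let $Y_t$ be the density matrix proportional to $\exp(-\sqrt{\ln d/T}\,\sum_{r<t}Z_r)$. Then every density matrix $Y$ satisfies

$$\sum_t\operatorname{tr}\big(Z_t(Y_t-Y)\big)\le2\sqrt{T\ln d}.\tag{2}$$

**Lemma 4** *If $q=2$, the conclusion of Lemma 3 holds with a list of $n^{O(1/\eta^2)}$ guesses.*

**Proof:** Write $\mathcal S_i(\vec p)=c+\vec b\cdot\vec p+\vec p^{\,T}A\vec p$, with $A$ symmetric and zero on the diagonal. Maximizing $|\partial_j\mathcal S_i|$ over the cube gives $|b_j|+2\sum_k|A_{jk}|\le\Lambda/2n$. Hence $\|A\|\le\Lambda/4n$ and $\|\vec b\|_2\le\Lambda/(2\sqrt n)$. Also $|c|\le1$, so the $(n+2)\times(n+2)$ matrix

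$$B_i=\frac1{2\Lambda}\begin{pmatrix}c&\sqrt n\,\vec b^{\,T}/2&0\\ \sqrt n\,\vec b/2&nA&0\\0&0&0\end{pmatrix}$$

has norm at most $1$. Choose $a$ so that $\vec u=(1,\vec p^{\,*}/\sqrt n,a)/\sqrt2$ is a unit vector, and let $Y=\vec u\vec u^{\,T}$. Then $\mathcal S_i(\vec p^{\,*})=4\Lambda\operatorname{tr}(B_iY)$ for every $i$.

Let $T=\lceil1024\Lambda^2\ln(n+2)/\eta^2\rceil$, and draw players $i_1,\dots,i_T$ uniformly and independently. For each of the $2^T$ sign sequences $\sigma$, run the update above with $Z_t=\sigma_tB_{i_t}$. List the guess $(4\Lambda\operatorname{tr}(B_iY_t))_i$ for every $t$.

Consider the sequence in which each $\sigma_t$ is the sign of $\operatorname{tr}(B_{i_t}(Y_t-Y))$. For it, (2) gives

$$\frac1T\sum_t4\Lambda\,\big|\operatorname{tr}(B_{i_t}(Y_t-Y))\big|\le\eta/4.$$

Since $Y_t$ is independent of $i_t$, the $T$ guesses of this sequence have expected average error at most $\eta/4$. With probability at least $1/2$, one has error at most $\eta/2$. It therefore suffices to compute the guesses to accuracy $\eta/2$. □

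Figure 1 assembles the algorithm. Each pass succeeds with probability at least $1/4$, which proves Theorem 1.

---

**Algorithm SummGuess**

**Inputs:** A $(\Lambda,\rho)$-game of degree $q$, and $\epsilon$.
**Output:** A pure $\epsilon$-Nash equilibrium.

1. Generate a list of guesses, by Lemma 4 if $q=2$ and by Lemma 3 otherwise.
2. For each $\vec s$ on the list, draw $\vec x\sim\mathrm{BR}(\vec{\mathcal S}(\mathrm{BR}(\vec s)))$. If $\vec x$ is an $\epsilon$-Nash equilibrium, output it and halt.
3. Return to Step 1.

---

Figure 1: Algorithm **SummGuess**, for $n\ge\mathrm{poly}(1/\epsilon)$.

## 5 HARDNESS IN CUBIC GAMES

In this section we reduce End-of-Line instances of size $N$ to games of degree three with $2^{O(w)}$ players, where $w=\lceil N^{6/7}\rceil$. We first put End-of-Line in a form where a vertex can be checked, and its neighbors computed, by reading $O(w)$ symbols. We then show that games can simulate a general kind of network of cubic summaries. Finally we build a network whose solutions lie at the ends of paths.

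Let $\mathbb F$ be the field with five elements. A *word* is a vector in $\mathbb F^w$, and $\odot$ is the coordinatewise product. In a directed graph with in- and out-degrees at most one, a *sink* has no outgoing edge and a *source* has no incoming edge. We write $X^\ell$ for the vertex reached from $X$ by $|\ell|$ steps, backward if $\ell<0$, halting early at a sink or source.

**Lemma 5** *There is a constant $c$ with the following property. Every End-of-Line instance of size $N$ determines an integer $R=O(w)$, disjoint sets $\mathcal V_j\subseteq\mathbb F^{R\times w}$ for $j\in\mathbb Z_4$, and a directed graph on their union $\mathcal V$. The graph has in- and out-degrees at most one and a distinguished source $X_*$. Every edge leads from some $\mathcal V_j$ to $\mathcal V_{j+1}$. Moreover:*

*(a) Any sink, and any source other than $X_*$, yields a solution of the instance.*

*(b) For each $j$ there is a family of $2^{O(w)}$ checks, each a predicate of $KX$ for some $K\in\mathbb F^{c\times R}$. A matrix $X\in\mathcal V_j$ passes all of them, and any other matrix fails at least half.*

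*(c) There are $K_0\in\mathbb F^{c\times R}$ and $L_{-3},\dots,L_3\in\mathbb F^{R\times R}$ such that $X^\ell=L_eX+\Delta$ for all $X\in\mathcal V$ and $|\ell|\le3$. Here $e$ is the signed number of steps actually taken, and both $e$ and $\Delta$ are functions of $\ell$ and $K_0X$.*

*The matrices $X_*,K,K_0,L_e$, and tables of the predicates and functions, can be computed in time $2^{O(w)}$.*

**Proof:** *Transcripts.* Let $k_0=\lceil N/w\rceil$. Regard $\mathsf S$ and $\mathsf P$ as maps on $\mathbb F^{k_0w}$ that fix every vector other than a zero-padded Boolean input. This creates no new solutions. Let $\mathsf S$ also output the flag $[\mathsf P(\mathsf S(u))\ne u]$, and let $\mathsf P$ output the flag $[\mathsf S(\mathsf P(v))\neq v]$. Each map then has an arithmetic circuit of size $O(N)$ whose gates multiply two affine functions of earlier wires.

Pad the circuits to a common size, and cut the wires of each into $k=O(N^{1/7})$ words $m_1,\dots,m_k$. The input fills the first $k_0$ words, and the output and flag fill the last $k_0+1$. For $i>k_0$ the gates state that

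$$m_i=l_i\odot r_i,\qquad l_i=l_i^0+\sum_{a\le i}A_{ia}m_a,\qquad r_i=r_i^0+\sum_{a\le i}A'_{ia}m_a,\tag{3}$$

where $A_{ii}$ and $A'_{ii}$ are strictly lower triangular. Thus $m_i$ is a known function of the two words $\sum_{a<i}A_{ia}m_a$ and $\sum_{a<i}A'_{ia}m_a$. For $i\le k_0$ set $l_i=r_i=0$.

The *transcript* of a circuit consists of its input words, followed by $h=O(k^3)$ further words called *cells*. The cells are written in $k$ stages. Stage $i$ writes, in order:

1. the word $m_i$, if $i>k_0$;
2. the word $Am_i$, for each of the $O(k^2)$ matrices $A$ occurring anywhere in (3);
3. the words $l_i\odot r_{i'}$ for $i'\le i$, and then $l_{i'}\odot r_i$ for $i'<i$.

Each cell is a known function of at most two linear combinations of earlier words of the transcript. Let $\Pi^a_{\mathsf S}(u)$ be the transcript of $\mathsf S$ on $u$ with all but its first $a$ cells set to zero, and define $\Pi^a_{\mathsf P}(v)$ likewise.

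*Testing a transcript.* An array has this form for a given $a$ exactly when the following conditions hold.

- All cells after the first $a$ vanish.
- Among the first $a$ cells, those of kinds 2 and 3 satisfy their defining equations, with $l_i$ and $r_i$ computed from the cells of kind 2.
- For each completed stage $i>k_0$, the word $m_i$ equals the cell for $l_i\odot r_i$.
- If an unfinished stage has written $m_i$, then $m_i$ is the correct function of its two linear combinations.

Sufficiency follows by induction on the stage, because (3) determines $m_i$.

The first and third conditions are linear, and we test a random linear combination of them. The fourth we test directly. For the second, the written cells of each kind are indexed by a union of at most three rectangles. On each rectangle we choose uniformly random coefficients $\alpha,\beta$ and compare

$$\sum\alpha_A\beta_i\,\mathrm{cell}(A,i)\ \text{ with }\ \Big(\sum\alpha_AA\Big)\Big(\sum\beta_im_i\Big),$$

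$$\sum\alpha_i\beta_{i'}\,\mathrm{cell}(i,i')\ \text{ with }\ \Big(\sum\alpha_il_i\Big)\odot\Big(\sum\beta_{i'}r_{i'}\Big).$$

A nonzero bilinear form is nonzero at a random point with probability at least $16/25$. So the whole test reads $O(1)$ linear combinations of words, and it detects any violation with probability more than $1/2$.

*The graph.* A vertex consists of a clock $t\in\mathbb Z_{4(h+1)}$ and a pair of arrays. As the clock advances, the pair passes through four phases of $h+1$ steps each:

1. $(\Pi^a_{\mathsf S}(u),\,0)$, for $a=0,\dots,h$;
2. $(\Pi^h_{\mathsf S}(u),\,\Pi^a_{\mathsf P}(v))$ with $v=\mathsf S(u)$, for $a=0,\dots,h$;
3. $(\Pi^a_{\mathsf S}(u),\,\Pi^h_{\mathsf P}(v))$ with $u=\mathsf P(v)$, for $a=h,\dots,0$;
4. $(0,\,\Pi^a_{\mathsf P}(v))$, for $a=h,\dots,0$.

Within a phase, an edge writes or erases one cell. The edge into phase 2 copies the output of $\mathsf S$ to the input of $\mathsf P$. The edge into phase 3 leaves the arrays unchanged, and exists only if $\mathsf P(\mathsf S(u))=u$. The edge into phase 4 erases $u$, and the edge into phase 1 moves $v$ to the input of $\mathsf S$.

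The sinks are the ends of phase 2 at which the flag of $\mathsf S$ is set. The sources are the beginnings of phase 3 at which the flag of $\mathsf P$ is set. Let $X_*$ be the source with $v=0$, and let $\mathcal V_j$ contain the vertices with $t\equiv j\pmod 4$. This gives (a).

*The matrices.* Let $M$ be the matrix whose rows are a word naming $t$, followed by the words of the two arrays. Represent the vertex by a matrix $X$ with one block of rows for each clock value, where block $t$ equals $M$ and the others vanish. Then $R=O(k^6)=O(w)$. The purpose of the blocks is that, for any family of row vectors $\lambda_t$, their concatenation applied to $X$ gives $\lambda_tM$. A fixed query to $X$ can therefore simulate a clock-dependent query to $M$.

For (b), let $X_{t'}$ denote the blocks of an arbitrary matrix $X$. A check reads the sum of their first rows, and rejects unless it names a clock value $t\equiv j$. It then compares $\sum_{t'}\beta_{t'}\alpha^TX_{t'}$ with $\beta_t\sum_{t'}\alpha^TX_{t'}$, for random $\alpha,\beta$. If a block other than $t$ is nonzero, this fails with probability at least $16/25$. Finally it runs the tests for clock $t$: the transcript tests, and random combinations of the linear conditions that an array is zero or that an input equals an output. The checks are indexed by the $O(R)$ random field elements used.

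For (c), a step in either direction applies a clock-dependent linear map to $M$, and then adds a function of the clock and of $O(1)$ linear combinations of rows. Whether the step exists is determined by the clock and a flag word. This form is preserved under a bounded number of compositions. Let $K_0$ collect the clock and all the combinations needed. Let $L_e$ send each block $t$ to block $t+e$ by the linear part of the corresponding $e$ steps. □

In the games that we will build, a player's payoff is affine in one summary. It is more convenient to design systems that apply arbitrary continuous rules to several summaries.

**Definition 1** *A* summarization network *has a set of nodes divided into layers, and a set of* summaries. *Each summary $Q$ is a homogeneous rational polynomial of degree at most three in the node values $\vec y$, and on $[-1,1]^{\mathrm{nodes}}$ it satisfies*

$$|Q|\le C,\qquad|\partial Q/\partial y_\nu|\le C/|\text{layer of }\nu|.$$

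*Each node $\nu$ has a tuple $\vec Q_\nu$ of $r$ summaries and a continuous* rule *$\Phi_\nu:\mathbb R^r\to[0,1]$. A* $\zeta$-solution *assigns an estimate $\hat Q$ to every summary, such that the values $\vec y$ obtained by applying the rules to the estimates satisfy $|Q(\vec y)-\hat Q|\le\zeta$ for all $Q$.*

**Lemma 6** *Fix $C$, $r$, the number of layers, a finite set of rules, and $\zeta>0$. There is an $\epsilon_0>0$ such that finding a $\zeta$-solution reduces in polynomial time to finding an $\epsilon_0$-Nash equilibrium of a $(1,1)$-game of degree three with affine payoff functions.*

**Proof:** By homogeneity, for each $B$ there is a constant $C_B$ such that on $[-B,B]^{\mathrm{nodes}}$,

$$|Q(\vec y)|\le C_B,\qquad|Q(\vec y)-Q(\vec y\,')|\le C_B\sum_{\text{layers}}\ \operatorname*{avg}_{\nu\in\text{layer}}|y_\nu-y'_\nu|.\tag{4}$$

Let $\zeta'<1/2$ be a small constant. On $[-C_2,C_2]^r$, each rule agrees with a continuous periodic function into $[0,1]$. That function is within $\zeta'$, on all of $\mathbb R^r$, of a trigonometric polynomial $\sum_lc_l\cos(\vec\theta_l\cdot\vec z+\psi_l)$. Choose $B\ge2$ exceeding $1+\sum_l|c_l|$ for every rule. Choose $H$ bounding every $|\vec\theta_l\cdot\vec z|$ on $[-C_B,C_B]^r$.

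Choose $\beta$ with $3\beta\sum_l|c_l|\le\zeta'$, and take a grid of thresholds $\tau$ of spacing $\beta$ in $[-H,H]$. For each $l$ there is a staircase $d_l+\sum_\tau d_{l\tau}[t>\tau]$, with $|d_{l\tau}|\le\beta$, that is within $\beta$ of $\cos(t+\psi_l)$ when $t$ is truncated to $[-H,H]$. The coefficients may be taken rational.

Let $n'$ be the product of the layer sizes times a large constant $n_1$. For each node $\nu$, term $l$ and threshold $\tau$, create a group of $n'/|\text{layer of }\nu|$ players. Then $n=\Theta(n')$, and each group has at least $n_1$ members. Define the affine function

$$y_\nu(\vec x)=\sum_lc_l\Big(d_l+\sum_\tau d_{l\tau}\cdot(\text{fraction of group }(\nu,l,\tau)\text{ playing }+1)\Big).$$

A player $i$ in group $(\nu,l,\tau)$ has $\mathcal F^i_{+1}(z)=z$, $\mathcal F^i_{-1}(z)=1/2$, and

$$\mathcal S_i(\vec x)=\tfrac12+\lambda\big(\vec\theta_l\cdot\vec Q_\nu(\vec y(\vec x[i:+1]))-\tau\big).$$

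This has degree at most three. The vector $\vec y(\vec x)$ stays in a fixed cube, so by (4) one player changes any summary by $O(1/n')$. A small constant $\lambda$ therefore gives $\mathcal S_i$ range within $[0,1]$ and influence at most $1/n$.

Let $\vec p$ be an $\epsilon_0$-Nash equilibrium, let $\bar y=\vec y(\vec p)$, and let $t_{\nu l}=\vec\theta_l\cdot\vec Q_\nu(\bar y)$. Each $y_\nu(\vec x[i:+1])$ is within $O(1/\sqrt{n_1})$ of $\bar y_\nu$ in expectation. By (4), for large $n_1$ the expected gain of player $i$ from playing $+1$ is within $\lambda\beta/4$ of $\lambda(t_{\nu l}-\tau)$.

All thresholds but at most one satisfy $|t_{\nu l}-\tau|\ge\beta/2$. In their groups, each player's probability of playing $+1$ is within $4\epsilon_0/\lambda\beta$ of $[t_{\nu l}>\tau]$. For a small constant $\epsilon_0$, it follows that $\bar y_\nu$ is within $3\beta\sum_l|c_l|\le\zeta'$ of $\sum_lc_l\cos(t_{\nu l}+\psi_l)$, with each $t_{\nu l}$ truncated to $[-H,H]$.

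In particular $|\bar y_\nu|\le B$ for all $\nu$, so no truncation occurs. Then $\bar y_\nu\in[-2\zeta',1+2\zeta']$, so every $Q(\bar y)$ lies in $[-C_2,C_2]$. Thus $|\bar y_\nu-\Phi_\nu(\vec Q_\nu(\bar y))|\le2\zeta'$. By (4), the estimates $\hat Q=Q(\bar y)$ form a $\zeta$-solution if $\zeta'$ is small enough. □

We now build the network, with $\zeta=10^{-4}$. We say that a summary *displays* a bit if its estimate is within $1/4$ of that bit. Any Boolean function of $O(1)$ displayed bits is computed exactly by a continuous rule: round each estimate with a ramp from $1/4$ to $3/4$, and apply the multilinear extension of the function.

Degree three is used in two ways. The first is to evaluate an arbitrary predicate of $cw$ symbols. A *table for* $\kappa_0\in\mathbb F^{c\times w}$ is a family of nodes $(Z,b)\in\mathbb F^{c\times w}\times\mathbb F$ with values $[\langle Z,\kappa_0\rangle=b]$. For arbitrary values $\vec y$ on these nodes and a predicate $\varphi$, define

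$$\tilde y(\kappa)=\tfrac14\,\mathbf E_Z\sum_by_{Z,b}\big(5[\langle Z,\kappa\rangle=b]-1\big),\qquad\mathrm{Look}_\varphi(\vec y)=\sum_\kappa\varphi(\kappa)\,\tilde y(\kappa)^3.$$

On a table for $\kappa_0$ we have $\tilde y(\kappa)=[\kappa=\kappa_0]$, so $\mathrm{Look}_\varphi=\varphi(\kappa_0)$. The functions $5[\langle Z,\kappa\rangle=b]-1$ are orthogonal under $\mathbf E_Z\sum_b$, with squared norm $20$. By Bessel's inequality, $\sum_\kappa\tilde y(\kappa)^2\le25/4$ on the cube. Hence $\mathrm{Look}_\varphi$ is bounded, and each of its partial derivatives is at most $3\cdot5^{-cw}\sum_\kappa\tilde y(\kappa)^2=O(5^{-cw})$. It is therefore a legitimate summary.

The second use is local decoding. For $\xi=(\alpha,z)\in\mathbb F^{R+w}$, write $X(\xi)=\alpha^TXz$. Like every polynomial $g$ of degree at most two in $\xi$, it satisfies

$$g(\xi)=3g(\xi+\xi')-3g(\xi+2\xi')+g(\xi+3\xi').\tag{5}$$

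For each $j\in\mathbb Z_4$, the network has a *register* consisting of six layers. The first three are as follows.

- The *weight layer* is a single node. Its value is the summary $W_j$.
- The *code layer* has nodes $(\xi,b)\in\mathbb F^{R+w}\times\mathbb F$. Its rules, given later, always produce values with $\sum_by_{\xi,b}\le1$. It has the summaries
$$D_{\xi,b}=\mathbf E_{\xi'}\sum_{3b_1-3b_2+b_3=b}y_{\xi+\xi',b_1}\,y_{\xi+2\xi',b_2}\,y_{\xi+3\xi',b_3}.$$
- The *echo layer* has values $y'_{\xi,b}$ equal to $\hat D_{\xi,b}$, truncated to $[0,1]$. It gives the summary $T_j=\mathbf E_\xi\sum_by_{\xi,b}\,y'_{\xi,b}$.

Each point $\xi+i\xi'$ with $i\in\{1,2,3\}$ is uniformly distributed, so $D_{\xi,b}$ obeys the bounds of Definition 1. So do $W_j$ and $T_j$.

We say that the register *holds* $X$ if there is a polynomial $g$ of degree at most two such that every $D_{\xi,b}$ displays $[g(\xi)=b]$, and

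$$X(\alpha,z)=g(\alpha,z)-g(\alpha,0)-g(0,z)+g(0,0).$$

Every such $g$ determines a unique matrix $X$ in this way. If the code layer has the values $[X(\xi)=b]$, then by (5) the register holds $X$ and $\hat T_j\ge1-2\zeta$.

For a converse we use the low-degree test of Rubinfeld and Sudan [1996] (see Goldreich [2017], Chapter 3). If a function on a vector space over $\mathbb F$ violates (5) for a fraction $\delta<1/32$ of pairs $(\xi,\xi')$, then it differs from some polynomial of degree at most two on at most a fraction $2\delta$ of points.

**Lemma 7** *In a $\zeta$-solution, if $\hat T_j>0.999$ then register $j$ holds some matrix.*

**Proof:** Let $\delta=0.0012$. Then $\mathbf E_\xi\sum_by_{\xi,b}D_{\xi,b}(\vec y)\ge1-\delta$. View $y_{\xi,\cdot}$ as the law of a random symbol, which is blank with the remaining probability. The inequality says that independent symbols drawn at the four points of (5) are non-blank and satisfy (5) with probability at least $1-\delta$.

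Let $f(\xi)$ maximize $y_{\xi,b}$ over $b$. Since $\sum_bD_{\xi,b}(\vec y)\le1$, we have $\mathbf E_\xi[y_{\xi,f(\xi)}]\ge1-\delta$. So $f$ violates (5) with probability at most $5\delta$, and it is $10\delta$-close to a polynomial $g$ of degree at most two. A symbol drawn at a uniform point thus differs from $g$ with probability at most $11\delta$. Hence $D_{\xi,g(\xi)}(\vec y)\ge1-33\delta>0.96$ for every $\xi$, and the required bits are displayed. □

When register $j$ holds a matrix $X_j$, each symbol $X_j(\xi)$ is a function of $O(1)$ displayed bits. So is $\langle Z,KX_j\rangle$, which is a sum of $c$ such symbols. We use rules of this kind for the next two layers.

- The *key layer* computes a table for $K_0X_j$. Its summaries are lookups for the bits that describe $e$ and $\Delta(\xi)$ in Lemma 5(c), for every $\ell$ and $\xi$.
- The *check layer* computes a table for $KX_j$ for each check in Lemma 5(b). The summary $V_j$ is the average, over checks, of the lookup for failure of that check.

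The average $V_j$ obeys the bounds of Definition 1. If the register holds $X_j$, then $V_j$ is $0$ when $X_j\in\mathcal V_j$ and at least $1/2$ otherwise. When $X_j\in\mathcal V_j$, Lemma 5(c) gives

$$X_j^\ell\in\mathcal V_{j+e},\qquad X_j^\ell(\alpha,z)=X_j(L_e^T\alpha,z)+\Delta(\alpha,z).$$

So both $e$ and any one symbol of $X_j^\ell$ are functions of $O(1)$ displayed bits. This allows the last layer.

- The *link layer* has a node for each $\xi$, computing $[X_j^1(\xi)\ne X_{j+1}(\xi)]$. The summary $E_j$ is its average value.

If both registers hold vertices of the proper sets, then $E_j$ is $0$ when $X_{j+1}$ is the successor of $X_j$, and at least $16/25$ otherwise.

It remains to give the rules of the weight and code layers. They move a point along the graph: forward when the registers are in good order, backward when they are slightly defective, and to $X_*$ when they are badly defective.

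Identify each vertex with its point mass. Let $\Gamma$ be the set of probability vectors on $\mathcal V$ that are supported on a vertex or an edge. Let $\Gamma_4\subset\mathbb R^4$ be the corresponding set for the cycle $\mathbb Z_4$. For $X\in\mathcal V$, let $\Gamma_X:[-3,3]\to\Gamma$ interpolate linearly between the points $\Gamma_X(\ell)=X^\ell$.

Write $a_j=\hat W_j$. Let $u_j$ be $0$ for $a_j\le1/20$, $1$ for $a_j\ge1/10$, and linear in between. The *defect* is

$$d=\max\Big\{\operatorname{dist}_\infty(\vec a,\Gamma_4),\ \max_j100\,u_j(1-\hat T_j),\ \max_ju_j\hat V_j,\ \max_ju_ju_{j+1}\hat E_j\Big\}.$$

Define $\omega$ and $\chi$ by the following table, interpolating linearly in $d$ between its columns.

| | $d\le1/30$ | $d=1/15$ | $d\ge1/10$ |
|---|---|---|---|
| $\omega$ | $2$ | $-2$ | $-2$ |
| $\chi$ | $1$ | $1$ | $0$ |

Call register $j$ *active* if $a_j>1/10$. Put

$$\pi_j=\frac{(a_j-1/10)_+}{\max\{3/10,\ \sum_i(a_i-1/10)_+\}},\qquad o_j=\pi_{j+1}-\pi_{j-1},$$

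$$\mu=\chi\sum_j\pi_j\,\Gamma_{X_j}(o_j+\omega)+(1-\chi)X_*,\tag{6}$$

where terms with coefficient zero are omitted. Weight node $j$ is to take the value $\mu(\mathcal V_j)$. Node $(\xi,b)$ of code layer $j$ is to take the value

$$\frac{n_b}{\max\{1/40,\ \sum_{b'}n_{b'}\}},\qquad\text{where }n_b=\mu\{X\in\mathcal V_j:X(\xi)=b\}.\tag{7}$$

To turn these into rules, expand (6) as a combination of $X_*$ and the vertices $X_i^\ell$. The coefficients are fixed continuous functions of the sixteen estimates $\hat W_i,\hat T_i,\hat V_i,\hat E_i$. Replace each indicator concerning $X_i^\ell$ by the continuous rule that computes it from displayed bits. The resulting rules are defined for all estimates, and the normalization in (7) always ensures $\sum_by_{\xi,b}\le1$. The number of distinct rules and their arity are absolute constants. The whole network can be written down in time $2^{O(w)}$.

**Lemma 8** *In a $\zeta$-solution, $\mu$ is a well-defined probability vector, and the weight and code layers take the stated values. If $d<1/10$, then some register $j$ has $a_j>2/5$ and holds a vertex $X_j\in\mathcal V_j$, and*

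$$\mu=\chi\,\Gamma_{X_j}(o_j+\omega)+(1-\chi)X_*,\qquad|o_j|<1.$$

*If $\mu\in\Gamma$, then $d<1/30$.*

**Proof:** If $d\ge1/10$, then $\chi=0$ and $\mu=X_*$. Suppose $d<1/10$. Since $\vec a$ is within $1/10$ of $\Gamma_4$, the active registers are one register or two consecutive ones. Some $a_j$ exceeds $2/5$, and $\sum_i\pi_i=1$.

Each active register $i$ has $\hat T_i>0.999$ and $\hat V_i<1/10$. By Lemma 7 it holds a matrix $X_i$, and this matrix lies in $\mathcal V_i$. All indicators with nonzero coefficient are therefore computed correctly.

If only $j$ is active, then $o_j=0$. If $i$ and $i+1$ are active, then $\hat E_i<1/10$, so $X_{i+1}$ is the successor of $X_i$. Also $o_i=\pi_{i+1}\in(0,1)$ and $o_{i+1}=o_i-1$. Hence the two points $\Gamma_{X_i}(o_i+\omega)$ and $\Gamma_{X_{i+1}}(o_{i+1}+\omega)$ coincide, which gives the formula for $\mu$.

Finally suppose $\mu\in\Gamma$. Then $\vec a$ is within $\zeta$ of $\Gamma_4$. If $u_i>0$, then $\mu(\mathcal V_i)>1/40$, and this mass lies on a single vertex $X$. By (7), the code layer has the values $[X(\xi)=b]$. So register $i$ holds $X$, with $\hat T_i\ge1-2\zeta$ and $\hat V_i\le\zeta$. If also $u_{i+1}>0$, the two vertices form the edge supporting $\mu$, and $\hat E_i\le\zeta$. Thus $d\le200\zeta<1/30$. □

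**Lemma 9** *In every $\zeta$-solution, some register holds a sink, or a source other than $X_*$.*

**Proof:** Suppose first that $\mu\in\Gamma$. By Lemma 8, $d<1/30$, so $\chi=1$ and $\omega=2$. For the register $j$ of that lemma, $\mu=\Gamma_{X_j}(o_j+2)$ is supported on $X_j^1,X_j^2,X_j^3$. If $X_j$ were not a sink, each of these would lie one to three steps beyond $X_j$, and hence outside $\mathcal V_j$. But $\mu(\mathcal V_j)\ge a_j-\zeta>0$. So $X_j$ is a sink.

Now suppose that $\mu\notin\Gamma$. Then $0<\chi<1$, so $d<1/10$ and $\omega=-2$. For the register $j$ of Lemma 8,

$$\mu=\chi\,\Gamma_{X_j}(o_j-2)+(1-\chi)X_*,$$

and the first term is supported on $X_j^{-1},X_j^{-2},X_j^{-3}$. If $X_j$ were not a source, these would lie outside $\mathcal V_j$. The mass $\mu(\mathcal V_j)\ge a_j-\zeta>1/40$ would then lie entirely on $X_*$. By (7) the register would hold $X_*$, making $X_j=X_*$ a source after all. So $X_j$ is a source. It is not $X_*$, since otherwise $\mu=X_*\in\Gamma$. □

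The matrix held by a register can be read from the estimates $\hat D_{\xi,b}$. Lemmas 5, 6 and 9 therefore give our second main result.

**Theorem 10** *There is a constant $\epsilon_0>0$ and a deterministic reduction, running in time $2^{O(N^{6/7})}$, from End-of-Line instances of size $N$ to finding an $\epsilon_0$-Nash equilibrium of a $(1,1)$-game of degree three with affine payoff functions. Under the exponential time hypothesis for PPAD, finding such an equilibrium in $n$-player games requires time $\exp((\log n)^{7/6-o(1)})$.*

Under this hypothesis, Theorems 1 and 10 show that a randomized polynomial-time approximation scheme exists exactly when $q\le2$. Theorem 10 also rules out fast convergence, in cubic games, of any learning rule that can be simulated efficiently.

We leave two questions open. At degree three our lower bound remains far from our upper bound of $\exp(O(n^{2/3}))$, much as the known bounds on the capacity of three-query codes remain far apart. Also, like Kearns and Mansour, we measure the influence of a summary as a whole, and our lookup polynomials rely on cancellation among their terms. We do not know whether the threshold is still three if the absolute values of the coefficients involving any one player must sum to $O(1/n)$.
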